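\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nx}{\bigcirc}
\newcommand{\U}{\,\mathcal{U}\,}
\newcommand{\W}{\,\mathcal{W}\,}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\sure}{\mathsf{sure}}
\newcommand{\alm}{\mathsf{alm}}
\newcommand{\lm}{\mathsf{lim}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\Dem}{\mathsf{Dem}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\ext}[1]{\|#1\|}
\newcommand{\ATL}{\textbf{ATL}}
\newcommand{\RATL}{\textbf{RATL}}
\newcommand{\PATL}{\textbf{PATL}}
\newcommand{\IRATL}{\textbf{IRATL}}
\newcommand{\PCTL}{\textbf{PCTL}}
\newcommand{\Exp}{\textbf{ExpTime}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
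\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A decision procedure for qualitative logics of\\
strategic ability in stochastic multiagent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a decision procedure for satisfiability, over finite concurrent stochastic games, in the qualitative probabilistic extensions of the alternating-time temporal logic \ATL. It covers sure, almost-sure, limit-sure and positive winning, for coalitions that randomise jointly or independently. It shows that satisfiability in \RATL\ and in the qualitative fragments of \PATL\ and \IRATL\ is \Exp-complete. The main ingredient is a characterisation of the combinations of one-step abilities and inabilities that a finite game can exhibit. The procedure extends to non-strict next-step probability thresholds under independent randomisation.
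\end{abstract}

\section{Introduction}

Randomness enters multiagent systems in two ways. The environment may respond to the agents by chance, and agents who move simultaneously may toss coins so as not to be predictable. Several extensions of the alternating-time temporal logic \ATL\ \cite{AHK02} take this into account. Randomised \ATL\ (\RATL, \cite{dAHK07}) distinguishes goals that a coalition can achieve \emph{surely}, \emph{almost surely} (with probability $1$) and \emph{limit-surely} (with probability arbitrarily close to $1$). Probabilistic \ATL\ (\PATL, \cite{CL07}) attaches probability bounds to goals. Individually Randomised \ATL\ (\IRATL, \cite{B26a}) also records whether the members of a coalition share a source of randomness or must randomise independently.

Each of these logics comes with two algorithmic problems. \emph{Model checking} asks whether a given system meets a specification. For the qualitative logics, in which the only probability bounds are $0$ and $1$, it is well understood \cite{dAHK07,B26a,B26b}. \emph{Satisfiability} asks whether any system meets the specification. For \PATL\ over finite games it is listed as open in \cite{ZSCW24}. With arbitrary bounds the answer is negative, since finite satisfiability is undecidable already for the logic \PCTL\ of Markov chains \cite{CK24}. This leaves the qualitative logics. Satisfiability is \Exp-complete for qualitative \PCTL\ \cite{BFKK08}, which has no agents, and for \ATL\ \cite{GvD06,WLWW06}, which has no probabilities. To our knowledge, even decidability has been unknown for \RATL, qualitative \PATL\ and qualitative \IRATL.

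Two further lines of work come close. An exponential-time procedure for a probabilistic alternating-time $\mu$-calculus is presented in \cite{ZSCW24}. That logic has only next-step probability bounds and is incomparable with \PATL; moreover, it is observed in \cite{B26a} that the proofs originally given for it assume shared randomness. Hausmann and Schr\"oder \cite{HS22} reduce satisfiability in a large class of fixpoint logics to \emph{one-step satisfiability}. We follow the same division of labour. The one-step problem, however, has to be solved anew for each logic, and in our case this is where the difficulty lies.

In tableaux for \ATL\ \cite{GS09}, requirements placed on disjoint groups of agents can be met together exactly when their goals have a common successor. Here this is no longer so. A coalition may reach a goal limit-surely but not almost surely, or with a shared coin but not with private ones. Furthermore, the inabilities of independently randomising coalitions constrain one another through Nash's equilibrium theorem, and they do so only when the agents obstructing these coalitions act alone rather than in groups.

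The aim of this paper is to determine all such interactions (Theorem~\ref{thm:onestep}) and to derive a decision procedure for a logic that contains the three qualitative logics above. The procedure runs in exponential time, with the set of agents as part of the input, and every satisfiable formula has a model with exponentially many states (Corollary~\ref{cor:main}). As in \cite{dAHK07,ZSCW24,B26b}, models are finite throughout.

Section~\ref{sec:prelim} presents the logic, and Section~\ref{sec:hintikka} replaces its models by ranked Hintikka structures. Section~\ref{sec:procedure} describes the procedure and estimates its cost. Section~\ref{sec:correct} proves it sound and complete. Section~\ref{sec:variations} adapts it to an unspecified set of agents and to next-step thresholds.

\section{Preliminaries: qualitative strategic ability}
\label{sec:prelim}

\subsection{Syntax}

Let $N$ be a finite non-empty set of agents. Formulae $\varphi$ and goals $\pi$ are given by
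\[
\varphi ::= u \mid \neg\varphi \mid \varphi\wedge\varphi \mid \coal{C}^r_w\,\pi,
\qquad
\pi ::= \nx\varphi \mid \varphi\U\varphi \mid \varphi\W\varphi .
\]
Here $u$ is an atom, $C\subseteq N$ is a \emph{coalition}, $r\in\{\ind,\sh\}$ is a \emph{kind} of randomisation, and $w\in\{\sure,\alm,\lm,\pos\}$ is a \emph{mode} of winning. The operator $\mathcal W$ is weak until, and $\Box\varphi$ abbreviates $\varphi\W\bot$. Goals are closed under negation: $\neg{\nx}\varphi$, $\neg(\varphi\U\psi)$ and $\neg(\varphi\W\psi)$ stand for $\nx\neg\varphi$, $\neg\psi\W(\neg\varphi\wedge\neg\psi)$ and $\neg\psi\U(\neg\varphi\wedge\neg\psi)$, respectively.

Qualitative \IRATL\ uses the modes $\sure$, $\alm$ and $\lm$, and \RATL\ is its part with $r=\sh$. Qualitative \PATL\ uses the modes $\alm$ and $\pos$, with $r=\ind$ under the definition in \cite{ZSCW24}, and with $r=\sh$ if coalitions are treated as single players.

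\subsection{Semantics}

\begin{definition}
A \emph{game form} over a finite set $O$ of outcomes is a map $g$ from $A=\prod_{i\in N}A_i$ to probability distributions on $O$, where each $A_i$ is a finite non-empty set of actions. It \emph{lives in} $Z\subseteq O$ if every $g(a)$ is supported in $Z$.

Put $A_C=\prod_{i\in C}A_i$. An \emph{$\sh$-move} of $C$ is a distribution on $A_C$, and an \emph{$\ind$-move} is a product distribution on $A_C$. A \emph{reply} to a move $x$ of $C$ is an element $b\in A_{N\setminus C}$. The resulting distribution on $O$ is written $g(x,b)$.
\end{definition}

\begin{definition}
A \emph{model} consists of a finite set $S$ of states, a valuation of the atoms, and a game form $\delta_s$ over $S$ for every $s\in S$. An \emph{$r$-strategy} of $C$ assigns to every history $s_0\dots s_k\in S^+$ an $r$-move of $C$ in $\delta_{s_k}$. A \emph{counter-strategy} is an $\sh$-strategy of $N\setminus C$.
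\end{definition}

A state $s$, a strategy $\sigma$ and a counter-strategy $\tau$ determine a probability measure $\Pr_s^{\sigma,\tau}$ on runs, that is, on infinite sequences of states. Goals are evaluated on runs as usual. With $\sigma$ ranging over the $r$-strategies of $C$, the formula $\coal{C}^r_w\pi$ is true at $s$ if
\begin{itemize}
\item ($w=\sure$) for some $\sigma$ and all $\tau$, the goal $\pi$ holds on every run all of whose prefixes have positive probability;
\item ($w=\alm$) for some $\sigma$ and all $\tau$, $\Pr_s^{\sigma,\tau}(\pi)=1$;
\item ($w=\lm$) $\sup_\sigma\inf_\tau\Pr_s^{\sigma,\tau}(\pi)=1$;
\item ($w=\pos$) for some $\sigma$ and all $\tau$, $\Pr_s^{\sigma,\tau}(\pi)>0$.
\end{itemize}
We write $\ext\varphi$ for the set of states at which $\varphi$ is true. A formula is \emph{satisfiable} if this set is non-empty in some model with agents $N$.

\begin{remark}
It makes no difference whether the opponents share randomness. For fixed $\sigma$, the measure produced by a counter-strategy is an average of the measures produced by deterministic ones.
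\end{remark}

\subsection{Fixpoint characterisation of the strategic operators}

\begin{definition}
An \emph{ability} over $O$ is a tuple $(C,r,w,B,G)$ with $w\in\{\alm,\lm\}$ and $B,G\subseteq O$ (the \emph{bad} and the \emph{good} outcomes). A game form $g$ \emph{has} this ability if
\begin{itemize}
\item ($w=\alm$) some $r$-move $x$ of $C$ satisfies $g(x,b)(B)=0<g(x,b)(G)$ for all replies $b$;
\item ($w=\lm$) for every $\varepsilon>0$, some $r$-move $x$ of $C$ satisfies $g(x,b)(B)<\varepsilon\, g(x,b)(G)$ for all replies $b$.
\end{itemize}
\end{definition}

Abilities are \emph{monotone}: they persist when $B$ shrinks and $G$ grows. For $\chi=\coal{C}^r_w\pi$ with $w\neq\pos$ and for $Y,X\subseteq O$, put
\[
\alpha_\chi(Y,X)=
\begin{cases}
(C,\ind,\alm,O\setminus Y,O) & \text{if $\pi$ is $\nx\varphi$ or $\varphi\W\psi$},\\
(C,\ind,\alm,O\setminus X,O) & \text{if $\pi$ is $\varphi\U\psi$ and $w=\sure$},\\
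(C,r,w,O\setminus Y,X) & \text{if $\pi$ is $\varphi\U\psi$ and $w\in\{\alm,\lm\}$}.
\end{cases}
\]
If $\pi$ is $\varphi\U\psi$ or $\varphi\W\psi$, define in a given model
\[
f_\chi(Y,X)=\ext\psi\cup\{s\in\ext\varphi \mid \delta_s\text{ has }\alpha_\chi(Y,X)\},
\qquad V_\chi=\nu Y.\mu X.f_\chi(Y,X).
\]
The \emph{inner stages} $X_0=\emptyset$, $X_{k+1}=f_\chi(V_\chi,X_k)$ increase to $V_\chi$. The \emph{outer stages} $Y_0=S$, $Y_{j+1}=\mu X.f_\chi(Y_j,X)$ decrease to $V_\chi$.

For shared randomness, the next theorem and the strategies in its proof go back to \cite{dAHK07,dAH00}. For almost-sure reachability with independent randomisation, see \cite{dAF03,B26a}. We give a proof that covers all the cases we need.

\begin{theorem}\label{thm:fix}
Let $\chi=\coal{C}^r_w\pi$.
\begin{enumerate}
\item If $w\ne\pos$ and $\pi=\nx\varphi$, then $\chi$ is true at $s$ iff $\delta_s$ has $\alpha_\chi(\ext\varphi,S)$.
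\item If $w\neq\pos$ and $\pi$ is $\varphi\U\psi$ or $\varphi\W\psi$, then $\ext\chi=V_\chi$.
\item If $w=\pos$, then $\chi$ is equivalent to $\neg\coal{N\setminus C}^{\sh}_{\alm}\neg\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $\delta_s$ has $(C,\ind,\alm,S\setminus Y,S)$ iff some joint action of $C$ keeps the next state in $Y$ against all replies. If there is no such action, then against the uniform move of the opponents every move of $C$ leaves $Y$ with probability at least some $\kappa>0$, which depends only on the model. This gives (1). It also gives (2) for $\mathcal W$: inside $V_\chi$ the coalition wins surely, and outside it the uniform counter-strategy refutes the goal with probability at least $\kappa^{|S|}$. For $\mathcal U$ in mode $\sure$, the coalition can force the inner stage to decrease inside $V_\chi$. From outside, against the uniform counter-strategy, some possible run stays outside $V_\chi$ forever or until $\varphi$ fails.

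Now let $\pi=\varphi\U\psi$ and $w\in\{\alm,\lm\}$, so that $X_1=\ext\psi$. We write $V=V_\chi$ and first show $V\subseteq\ext\chi$. If $w=\alm$, play on $X_{k+1}\setminus X_k$, for $k\ge1$, a move witnessing $\alpha_\chi(V,X_k)$. The run stays in $V$ until it reaches $X_1$, which it does within any $|S|$ steps with probability bounded away from $0$.

If $w=\lm$, fix $\varepsilon\in(0,1)$ and put $d_1=\varepsilon/2$. Given $d_k$, choose at each state of $X_{k+1}\setminus X_k$ a move all of whose resulting distributions $\mu$ satisfy $\mu(S\setminus V)<d_k\mu(X_k)/3$. Let $\eta_k>0$ be the least of these values $\mu(X_k)$, and put $d_{k+1}=d_k\eta_k/6$. Define a potential that equals $0$ on $X_1$, equals $d_1+\dots+d_k\le\varepsilon$ on $X_{k+1}\setminus X_k$, and equals $1$ outside $V$. Its expected change from $X_{k+1}\setminus X_k$ is at most
\[
\mu(S\setminus V)+2d_{k+1}-d_k\mu(X_k)\le -d_k\eta_k/3 .
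\]
So the run leaves $V\setminus X_1$ almost surely. By optional stopping, it then enters $X_1$ with probability at least $1-\varepsilon$.

For the converse, put $Y=\ext\chi$ and let $X$ be the least fixpoint of $f_\chi(Y,\cdot)$. It suffices to show $Y\subseteq X$. The states of $Y\setminus X$ satisfy $\varphi\wedge\neg\psi$, and their game forms lack $\alpha_\chi(Y,X)$. Suppose that a run starts in this set. If $w=\alm$, then after any possible history inside $Y\setminus X$ a winning strategy must keep the next state in $Y$ against all replies. Hence some reply avoids $X$, and these replies keep the run in $Y\setminus X$ forever, a contradiction.

If $w=\lm$, there is an $\eta>0$ such that, from outside $Y$, every $r$-strategy can be held to probability $1-\eta$. There is also an $L$ such that every $r$-move at a state of $Y\setminus X$ has a reply with $\mu(X)\le L\mu(S\setminus Y)$. Under these replies, let $a$ and $c$ be the probabilities that the run first leaves $Y\setminus X$ into $Y\cap X$ and into $S\setminus Y$, respectively. Then $a\le Lc$, so the goal can be held to probability $a+(1-\eta)c\le 1-\eta/(L+1)$. This is again a contradiction.

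For (3), put $\chi'=\coal{N\setminus C}^{\sh}_{\alm}\neg\pi$. Clearly $\chi'$ excludes $\chi$. Suppose that $\chi'$ is false. If $\pi$ is a next or until goal, let $C$ play uniformly. Since $\pi$ is witnessed by finite prefixes, a counter-strategy giving it probability $0$ would do so against every strategy of $C$, and would witness $\chi'$.

Otherwise $\neg\pi$ has the form $\varphi'\U\psi'$. Let $R_j=Y_j\setminus Y_{j+1}$, for the outer stages of $\chi'$. These sets cover $S\setminus\ext{\chi'}$ and contain no $\psi'$-states. At a $\varphi'$-state $s\in R_j$, call a joint action of $N\setminus C$ \emph{safe} if it keeps the next state in $Y_j$ whatever $C$ does. The uniform move on the safe actions, if there are any, does not witness $\alpha_{\chi'}(Y_j,Y_{j+1})$. So some $a(s)\in A_C$ avoids $Y_{j+1}$ against all safe actions. In round $t\geq1$, let each member of $C$ play its part of $a(s)$ with probability $1-2^{-t}$, and play uniformly otherwise.

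We show by induction on $j$ that, starting from $R_j$ in any round, $\pi$ has positive probability. This is clear if some possible history inside $R_j$ ends in a state where $\varphi'$ fails. If an unsafe action has positive probability after some possible history inside $R_j$, then the run can enter an $R_i$ with $i<j$, and the induction hypothesis applies. In the remaining case the run stays in $R_j$ with probability at least $\prod_t(1-2^{-t})^{|C|}>0$.
\end{proof}

By (3), the mode $\pos$ can be removed at the cost of a constant factor in the number of distinct subformulae. From now on we fix an input formula $\theta$ without this mode. We let $n$ be the number of its subformulae plus $|N|$.

\section{Ranked Hintikka structures}
\label{sec:hintikka}

Hintikka structures for \ATL\ \cite{GS09} label the states of a game with the formulae that are meant to hold there. We also attach ranks to the states, which makes all the conditions local.

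\begin{definition}
A \emph{demand} is an expression $+\alpha$ (\emph{positive}) or $-\alpha$ (\emph{negative}), where $\alpha$ is an ability. A game form \emph{meets} $+\alpha$ if it has $\alpha$, and meets $-\alpha$ otherwise. A set of demands is \emph{realisable in} $Z$ if some game form living in $Z$ meets all of them.
\end{definition}

Let $\Ev$ be the set of subformulae $\chi$ of $\theta$ of the form $\coal{C}^r_w\varphi\U\psi$ or $\coal{C}^r_w\varphi\W\psi$. A \emph{type} is a set $\Delta$ of subformulae of $\theta$ that obeys the truth tables for $\neg$ and $\wedge$, and such that for every $\chi\in\Ev$:
\begin{itemize}
\item if $\psi\in\Delta$, then $\chi\in\Delta$;
\item if $\varphi,\psi\notin\Delta$, then $\chi\notin\Delta$.
\end{itemize}
In the remaining case, $\varphi\in\Delta$ and $\psi\notin\Delta$, we call $\chi$ \emph{pending} in $\Delta$.

A \emph{step} is a pair $(\Delta',c)$ of a type and a map $c:\Ev\to\{<,=,>\}$. It describes a successor and tells how its ranks compare with the current ones. Let $\Omega$ be the set of steps. Let $[\varphi]$ be the set of steps whose type contains $\varphi$, and let $[\neg\varphi]$ be its complement. For $\chi\in\Ev$, the superscript $<$ restricts $[\chi]$ or $[\neg\chi]$ to the steps in which $c(\chi)$ is $<$, and the superscript $\le$ to those in which it is $<$ or $=$. The set $\Dem(\Delta)$ consists of the following demands over $\Omega$:
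\begin{itemize}
\item for each subformula $\chi=\coal{C}^r_w{\nx}\varphi$, the demand $+\alpha_\chi([\varphi],\Omega)$ if $\chi\in\Delta$, and $-\alpha_\chi([\varphi],\Omega)$ otherwise;
\item for each pending $\chi\in\Delta$, the demand $+\alpha_\chi([\chi],[\chi]^<)$;
\item for each pending $\chi\notin\Delta$, the demand $-\alpha_\chi(\Omega\setminus[\neg\chi]^<,\ \Omega\setminus[\neg\chi]^\le)$.
\end{itemize}

\begin{definition}
A \emph{ranked Hintikka structure} for $\theta$ consists of a finite set $S$ and, for every $s\in S$, a game form $\delta_s$ over $S$, a type $H(s)$, and ranks $\rho_\chi(s)\in\mathbb N$ for $\chi\in\Ev$, subject to two conditions.
\begin{enumerate}
\item Some $H(s)$ contains $\theta$.
\item For every $s$, the image of $\delta_s$ under $t\mapsto(H(t),c)$ meets $\Dem(H(s))$, where $c(\chi)$ is the relation in which $\rho_\chi(t)$ stands to $\rho_\chi(s)$.
\end{enumerate}
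\end{definition}

\begin{theorem}\label{thm:hintikka}
The formula $\theta$ is satisfiable in a model with state set $S$ iff it has a ranked Hintikka structure on $S$.
\end{theorem}

\begin{proof}
Given a model, let $H(s)$ consist of the subformulae true at $s$. Put $\rho_\chi(s)=k$ if $s\in X_{k+1}\setminus X_k$, and $\rho_\chi(s)=j$ if $s\in Y_j\setminus Y_{j+1}$. For pending $\chi$, the demand says in the first case that $\delta_s$ has $\alpha_\chi(V_\chi,X_k)$, and in the second that it lacks $\alpha_\chi(Y_j,Y_{j+1})$. Both hold by the definition of the stages. The other demands are met by Theorem~\ref{thm:fix}(1).

Conversely, given a structure, read the valuation off $H$. We show by induction on the subformula $\chi$ that $V'=\{s\mid\chi\in H(s)\}$ equals $\ext\chi$. Only the case $\chi\in\Ev$ needs an argument. Induction on $\rho_\chi$, using the positive demands, gives $V'\subseteq\mu X.f_\chi(V',X)$. Hence $V'\subseteq V_\chi$.

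Suppose that $V_\chi\setminus V'$ is non-empty. Among its states of least rank, choose $s\in X_{k+1}\setminus X_k$ with $k$ least. Then $\chi$ is pending in $H(s)$, and $\delta_s$ has $\alpha_\chi(V_\chi,X_k)$. By the choice of $s$, no state of $V_\chi$ is mapped into $[\neg\chi]^<$, and no state of $X_k$ is mapped into $[\neg\chi]^\le$. By monotonicity, the negative demand for $\chi$ is not met at $s$, a contradiction.
\end{proof}

\section{The decision procedure}
\label{sec:procedure}

The procedure builds a graph whose nodes carry types and whose edges are steps. It then keeps the nodes from which the demands can be met indefinitely, in a way compatible with some assignment of ranks. For this it must recognise the sets of steps in which given demands are realisable, so we begin with that test.

\subsection{The local test}

Fix a finite set $O$ and a subset $Z\subseteq O$. The components of a demand $q$ are written $C_q,r_q,w_q,B_q,G_q$. The \emph{actors} of a positive demand $p$ are the members of $C_p$. The actors of a negative demand $q$ are the members of $N\setminus C_q$.

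By definition, $g$ meets a negative demand $q$ iff every $r_q$-move of $C_q$ has a reply whose resulting distribution $\mu$ satisfies
\begin{equation}\label{eq:adequate}
\mu(B_q)=0\ \Rightarrow\ \mu(G_q)=0\quad(\text{if }w_q=\alm),
\qquad
\mu(G_q)\le L\,\mu(B_q)\quad(\text{if }w_q=\lm),
\end{equation}
where $L$ does not depend on the move. We call such a reply \emph{adequate}. Both conditions are preserved by convex combinations, and the second implies the first.

A set $Y\subseteq O$ \emph{offends} $q$ if it is disjoint from $B_q$ and intersects $G_q$. Let $\beta$ be a set of negative demands. The sets offending no member of $\beta$ are closed under unions, so every $Y$ has a greatest such subset, its \emph{kernel} $\ker_\beta(Y)$. The kernel is monotone in $Y$. It is computed by repeatedly removing $G_q$ for an offended $q\in\beta$, which uses each $q$ at most once.

We assume that demands are normalised as follows; this does not change their meaning. A positive demand with at most one actor has kind $\ind$, and one without actors has mode $\alm$. A negative demand without actors has kind $\sh$ and mode $\lm$. Indeed, whatever its kind and mode, it says that the support of no $g(a)$ offends it.

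Let $p_0=+(\emptyset,\ind,\alm,\emptyset,O)$, a demand that every game form meets. A \emph{family} is a finite set of demands that contains $p_0$ and in which no two demands share an actor. Let $P$ and $Q$ be the sets of positive and negative members of a family. We distinguish the following subsets of $Q$:
\begin{itemize}
\item $Q_*$ consists of the demands of kind $\sh$ and mode $\lm$;
\item $Q_0$ consists of the members of $Q_*$ with at most one actor;
\item $Q_1$ consists of the demands of kind $\ind$ and mode $\lm$ with exactly one actor;
\item $Q_2$ consists of the demands of kind $\ind$ and mode $\lm$ with at least two actors.
\end{itemize}
The \emph{blocs} of $p\in P$ are the sets listed in the table. Intuitively, a bloc is a set of negative demands that can be brought to bear on $p$ simultaneously.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$(r_p,w_p)$ & blocs of $p$\\ \hline
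$(\ind,\alm)$ & $Q$\\
$(\sh,\alm)$ & $\{q\in Q\mid r_q=\sh\}$\\
$(\sh,\lm)$ & $Q_*$\\
$(\ind,\lm)$ & $Q_*$;\quad $Q_0\cup Q_1$;\quad $Q_0\cup\{q\}$ for each $q\in Q_2$\\ \hline
\end{tabular}
\end{center}
For $J\subseteq P$, and for a bloc $\beta$ of $p\in P$, put
\[
K(J)=\ker_Q\Bigl(Z\setminus\bigcup_{p'\in P\setminus J}B_{p'}\Bigr),
\qquad
M(p,\beta)=\ker_\beta\bigl(K(\{p\})\setminus B_p\bigr).
\]

\begin{definition}
A family \emph{passes the test in} $Z$ if $M(p,\beta)$ intersects $G_p$ for every $p\in P$ and every bloc $\beta$ of $p$. A finite set $\Phi$ of demands is \emph{consistent in} $Z$ if every family contained in $\Phi\cup\{p_0\}$ passes the test in $Z$.
\end{definition}

For $p_0$ the test says that $K(\emptyset)\neq\emptyset$. Consistency is monotone in $Z$. Our main technical result, proved in Section~\ref{sec:correct}, is that the test is exact.

\begin{theorem}\label{thm:onestep}
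A finite set of demands is realisable in $Z$ iff it is consistent in $Z$.
\end{theorem}

\begin{example}\label{ex:one}
Let $Z=O=\{0,1,2,3\}$, and let $D_1,D_2$ be disjoint non-empty coalitions that do not contain agent $1$. Consider the family formed by $p_0$ and
\begin{gather*}
p=+(\{1\},\ind,\lm,\{3\},\{1,2\}),\\
q_1=-(N\setminus D_1,\ind,\lm,\{3\},\{1\}),\qquad
q_2=-(N\setminus D_2,\ind,\lm,\{1,3\},\{2\}).
\end{gather*}
Here $K(\emptyset)=\{0\}$ and $K(\{p\})=O$. If $|D_1|=|D_2|=1$, then $\beta=\{q_1,q_2\}$ is a bloc of $p$ and $M(p,\beta)=\{0\}$, so the family fails the test. Otherwise no bloc of $p$ contains both $q_1$ and $q_2$. Then every $M(p,\beta)$ contains the outcome $2$, and the family passes.
\end{example}

\subsection{Construction phase}

Call an infinite sequence of maps $c:\Ev\to\{<,=,>\}$ \emph{fair} if, for each $\chi\in\Ev$, the value $<$ occurs only finitely often or the value $>$ occurs infinitely often. This is a Streett condition with at most $n$ pairs. The index appearance record construction \cite{BLV96} yields a deterministic parity automaton for it with $2^{O(n\log n)}$ states and priorities $0,\dots,d$, where $d=O(n)$. The automaton accepts if the greatest priority seen infinitely often is even.

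The \emph{nodes} of the initial tableau are the pairs $v=(\Delta,z)$ of a type and a state of the automaton. The priority of $v$ is that of $z$. For each step $\omega=(\Delta',c)$ there is an edge from $v$ to $v\cdot\omega=(\Delta',z')$, where $z'$ is the $c$-successor of $z$.

\subsection{Elimination phase}

For sets of nodes $T_0,\dots,T_d$, let $F(T_0,\dots,T_d)$ contain a node $v=(\Delta,z)$ of priority $i$ iff $\Dem(\Delta)$ is consistent in $\{\omega\in\Omega\mid v\cdot\omega\in T_i\}$. We eliminate all nodes outside the \emph{final tableau}
\[
T=\xi_dT_d.\ \cdots\ \xi_0T_0.\ F(T_0,\dots,T_d),
\]
where $\xi_i$ is $\nu$ for even $i$ and $\mu$ for odd $i$. The tableau is \emph{open} if $T$ contains a node $(\Delta,z_0)$ with $\theta\in\Delta$ and $z_0$ the initial state of the automaton. The procedure answers ``satisfiable'' iff the tableau is open.

It is convenient to read $T$ in terms of a game. At a node $v=(\Delta,z)$, Builder offers a set of steps in which $\Dem(\Delta)$ is consistent, and loses if there is none. Her opponent picks a step $\omega$ from that set, and play continues at $v\cdot\omega$. Builder wins the infinite plays that satisfy the parity condition. By the fixpoint description and positional determinacy of parity games \cite{EJ91}, $T$ is her winning region, and she has a positional strategy that wins from all of $T$.

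\subsection{Complexity of the procedure}

There are at most $6^n$ steps, and $\Dem(\Delta)$ gives rise to at most $2^n$ families. Testing a family takes polynomially many kernel computations, so consistency is decided in time $2^{O(n)}$. The initial tableau has $2^{O(n\log n)}$ nodes and the fixpoint has depth $O(n)$. Plain iteration therefore computes $T$ in time $2^{O(n^2\log n)}$.

\section{Soundness and completeness}
\label{sec:correct}

\subsection{Soundness}

We first show that a realisable family passes the test. The idea is to let the actors of the various demands play their witnessing moves together.

To \emph{fix} some agents is to leave each of them just one of its actions. This preserves every demand none of whose actors is fixed: a positive demand then faces fewer replies, and a negative one fewer moves.

\begin{lemma}\label{lem:shrink}
Let $g$ live in $Y$ and meet a set $\beta$ of negative demands, no two of which share an actor. By fixing actors of members of $\beta$, one can obtain a game form that lives in $\ker_\beta(Y)$ and still meets $\beta$.
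\end{lemma}

\begin{proof}
Suppose that $Y$ offends $q\in\beta$, and take an adequate reply to the uniform move of $C_q$. It gives $B_q$ probability $0$, and hence also $G_q$. Fix the actors of $q$ to this reply. The new form lives in $Y\setminus G_q$, so it meets $q$ trivially, and it still meets the other demands. Repeat until no member of $\beta$ is offended.
\end{proof}

\begin{lemma}\label{lem:necessary}
A family that is realisable in $Z$ passes the test in $Z$.
\end{lemma}

\begin{proof}
Let $g$ realise the family, and let $\beta$ be a bloc of $p\in P$.

The actors of every $p'\in P$ have a joint action that avoids $B_{p'}$ against all replies. Indeed, let $\kappa$ be the least positive probability occurring in $g$. Take a move that keeps the probability of $B_{p'}$ below $\kappa/|A|$ against all replies, and choose its most probable joint action. Fix such an action for every $p'\ne p$, and apply Lemma~\ref{lem:shrink} to $Q$. We obtain a form $g'$ that lives in $K(\{p\})$ and meets $p$ and $Q$.

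\emph{Case $w_p=\alm$.} Let $x$ witness $p$ in $g'$. Consider the form $b\mapsto g'(x,b)$, in which each actor of $p$ has a single action. It lives in $K(\{p\})\setminus B_p$, and all its supports intersect $G_p$. It also meets every $q\in\beta$: since $r_p=\ind$ or $r_q=\sh$, the product of $x$ with an $r_q$-move of the other members of $C_q$ is an $r_q$-move in $g'$. By Lemma~\ref{lem:shrink}, one of its supports is contained in $M(p,\beta)$. So $M(p,\beta)$ intersects $G_p$.

\emph{Case $w_p=\lm$.} All members of $\beta$ have mode $\lm$. Let $L$ serve for all of them in \eqref{eq:adequate}, for the form $g'$. Put $u_q(\mu)=L\mu(B_q)-\mu(G_q)$ and $\varepsilon=(1+L)^{-|Q|}$. We choose moves for disjoint groups of agents, to be played independently of each other.

The actors of $p$ play a witness for $\varepsilon$. For $q\in\beta\cap Q_*$, every distribution on $A_{C_q}$ has a reply with $u_q\ge0$. By the minimax theorem, the actors of $q$ have a move that guarantees $u_q\geq0$ whatever the others do, and they play it. Agents who are actors neither of $p$ nor of a member of $\beta$ play arbitrary fixed actions.

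If $\beta=Q_*$, every agent now has a move. Otherwise $r_p=\ind$ and $\beta\cap Q_*=Q_0$, so the agents treated so far all randomise independently. If $\beta=Q_0\cup\{q\}$ with $q\in Q_2$, the actors of $q$ play an adequate reply to them. If $\beta=Q_0\cup Q_1$, consider the finite game between the remaining agents in which the sole actor of $q\in Q_1$ has payoff $u_q$. By Nash's theorem \cite{Nash51}, it has an equilibrium in independent mixed actions, which we let them play. The actor of $q$ then faces an $\ind$-move and could deviate to an adequate reply, so its equilibrium payoff is non-negative.

In each case we obtain a distribution $\mu$, supported in $K(\{p\})$, such that
\[
\mu(B_p)<\varepsilon\mu(G_p)\qquad\text{and}\qquad\mu(G_q)\le L\mu(B_q)\quad\text{for all }q\in\beta .
\]
Now compute $M(p,\beta)$ from $Y=K(\{p\})\setminus B_p$. Initially $\mu(O\setminus Y)=\mu(B_p)$. A set $G_q$ is removed only when $B_q\subseteq O\setminus Y$, so each removal multiplies $\mu(O\setminus Y)$ by at most $1+L$. Hence
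\[
\mu(O\setminus M(p,\beta))\le(1+L)^{|Q|}\mu(B_p)<\mu(G_p),
\]
and $M(p,\beta)$ intersects $G_p$.
\end{proof}

In particular, every set of demands realisable in $Z$ is consistent in $Z$.

\begin{theorem}[Soundness]\label{thm:sound}
If $\theta$ is satisfiable, then the tableau is open.
\end{theorem}

\begin{proof}
Take a ranked Hintikka structure for $\theta$. Builder maintains a state $s$ whose type is the current one, starting with a state such that $\theta\in H(s)$. She offers the steps that describe the states of the structure as seen from $s$. This is allowed by Lemma~\ref{lem:necessary}. She then passes to a state described by the chosen step. As ranks are natural numbers, the resulting sequence of comparisons is fair, and she wins.
\end{proof}

\subsection{Completeness}

We build a model in four stages. First we construct a small game for each positive demand of a family. Then we combine these games to realise the family. Next we combine families, and finally we connect the resulting game forms along the tableau.

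\begin{lemma}\label{lem:gadget}
For every positive member $p$ of a family there is a deterministic game form $h_p$, whose outcomes are $\idle$, $\fail$ and the blocs of $p$, that meets
\begin{enumerate}
\item[(a)] the demand $+(C_p,r_p,w_p,\{\fail\},\{\text{all blocs of }p\})$;
\item[(b)] for each $q\in Q$, the demand $-(C_q,r_q,w_q,\{\fail\},\{\text{blocs of $p$ not containing }q\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|Q|$. For each $q\in Q$ with actors, call one of them the \emph{leader} of $q$. If $q$ has at least two actors, call another one its \emph{deputy}. Since demands share no actors, these agents are all distinct and lie outside $C_p$. Agents not mentioned below have a single action. Condition (b) is trivial for a demand that belongs to every bloc of $p$.

Cases 2 and 3 elaborate two known games: the coordination game that separates shared from independent randomisation \cite{B26a}, and the hide-or-run game that separates limit-sure from almost-sure winning \cite{dAHK07}.

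\medskip\noindent\emph{Case 1: $(\ind,\alm)$.} The outcome is always the bloc $Q$.

\medskip\noindent\emph{Case 2: $(\sh,\alm)$.} By normalisation, $p$ has at least two actors. Two of them choose numbers $i_1,i_2\in\{0,\dots,m\}$, and the leader of each $q\in Q$ of kind $\ind$ bans one number. The outcome is $\fail$ if $i_1\neq i_2$, the unique bloc if $i_1=i_2$ is not banned, and $\idle$ otherwise.

A common uniformly random number witnesses (a). For (b), let $r_q=\ind$. Against an $\ind$-move, the leader of $q$ bans a most probable value $j$ of $i_2$. By independence,
\[
\Pr(\text{the bloc})\le\Pr(i_1\ne j)\le(m+1)\Pr(i_1\neq j,\ i_2=j)\le(m+1)\Pr(\fail).
\]

\medskip\noindent\emph{Case 3: $(\sh,\lm)$.} The agents make the choices of Case 2. In addition, the leader of each $q\in Q$ of mode $\alm$ chooses a bit, and one actor of $p$ chooses a \emph{guess} $k\in\{0,\dots,m\}$. The \emph{level} $\ell$ is the sum of the bits. The outcome is $\fail$ if $i_1\ne i_2$ or $k>\ell$. It is the bloc if $i_1=i_2$ is not banned and $k=\ell$, and it is $\idle$ otherwise.

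For (a), use a common uniform number and, independently of it, guess $k$ with probability proportional to $\eta^k$, where $\eta>0$ is small. Against any reply,
\[
\Pr(\fail)\le\frac{\eta}{1-\eta}\Pr(k=\ell),
\qquad
\Pr(\text{the bloc})\ge\frac{\Pr(k=\ell)}{m+1}>0 .
\]
For (b), a demand outside $Q_*$ has kind $\ind$ or mode $\alm$. In the first case the argument of Case 2 applies. In the second, consider a reply with bit $1$. If it gives the bloc probability $0$, it is adequate. If not, changing the bit to $0$ lowers the level and gives $\fail$ positive probability, so that reply is adequate.

\medskip\noindent\emph{Case 4: $(\ind,\lm)$.} Call the members of $(Q_*\setminus Q_0)\cup Q_2$ \emph{teams}. A \emph{label} consists of a \emph{key} in $\{0,\dots,m\}$ and, for each non-empty $U\subseteq Q_2$, a residue modulo $|U|$. The members of each such $U$ are numbered by these residues. The agents choose as follows.
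\begin{itemize}
\item The leader and the deputy of each team each choose a label.
\item The leader of each $q\in Q_1$ bans one key for every team.
\item The leader of each $q\in Q_2$ also bans one key for every team in $Q_*$.
\item The leader of each $q\in Q$ of mode $\alm$ chooses a bit.
\item One actor of $p$ chooses a guess $k\in\{0,\dots,3m+2\}$.
\end{itemize}
A team is \emph{united} if its two labels coincide. It is \emph{free} if it is united and nobody has banned its key for it. We define a \emph{tier} and a \emph{selected bloc}:
\begin{description}
\item[Tier 0.] Some team in $Q_*$ is free. The selected bloc is $Q_*$.
\item[Tier 1.] No team in $Q_*$ is free, but some team in $Q_2$ is. Let $U$ be the set of united teams in $Q_2$, and let $q\in U$ be the one numbered by the sum of their residues for $U$. The selected bloc is $Q_0\cup\{q\}$.
\item[Tier 2.] No team is free. The selected bloc is $Q_0\cup Q_1$.
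\end{description}
The level is
\[
\ell=3\cdot(\text{number of united teams})+\text{tier}+(\text{sum of the bits}).
\]
The outcome is $\idle$ if $k<\ell$, the selected bloc if $k=\ell$, and $\fail$ if $k>\ell$.

The level is at most $3m+2$ and does not depend on the actors of $p$. So the guessing of Case 3 gives (a), and the bit argument of Case 3 gives (b) in mode $\alm$. Members of $Q_0$ belong to all blocs. It remains to prove (b) for teams and for members of $Q_1$.

Let $q$ be such a demand, and let $x$ be an $r_q$-move of $C_q$. We shall specify a move $y$ of the actors of $q$. Call a profile of actions \emph{wrong} if it has positive probability under $x\otimes y$ and its outcome is a bloc not containing $q$. The move $y$ will have the following property.
\begin{quote}
$(\ast)$\quad For every wrong profile there is a profile with the same guess and a lower level that is at least as probable.
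\end{quote}
The latter profile has outcome $\fail$. Hence $(\ast)$ gives $\Pr(\text{wrong})\le|A|\Pr(\fail)$, where $A$ is the set of profiles of $h_p$. By averaging, some joint action in the support of $y$ is an adequate reply with $L=|A|$.

Suppose that $q\in Q_*\setminus Q_0$. Under $y$, its leader and deputy choose the same label, with fixed residues and a uniformly random key. A wrong profile has tier at least $1$. At most $m$ keys are banned for $q$ in it. Switching $q$ to an unbanned key preserves the probability and the set of united teams, and lowers the tier to $0$. This proves $(\ast)$.

Suppose that $q\in Q_1\cup Q_2$, so that $x$ is a product. For every team $t\neq q$, let $\lambda_t$ be a most probable label of the deputy of $t$. Under $y$, the leader of $q$ bans the key of $\lambda_t$ for each team $t$ for which it has a ban. If $q\in Q_2$, its leader and deputy also choose a common label with a uniformly random key. For each $U\ni q$, the residue in this label is chosen so that the sum designates $q$ when all other $t\in U$ use $\lambda_t$.

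Consider a wrong profile. Suppose that some team $t\ne q$ is united on a label other than $\lambda_t$, and change the label of its deputy to $\lambda_t$. The label is the deputy's whole action and $x$ is a product, so the probability does not decrease. One team ceases to be united and the tier grows by at most $2$, so the level drops.

Otherwise every united team $t\neq q$ uses $\lambda_t$. If $q\in Q_1$, then no team is free and the selected bloc contains $q$, which is impossible in a wrong profile. If $q\in Q_2$, then no team in $Q_*$ is free, and tier $1$ would select $Q_0\cup\{q\}$. So the tier is $2$. Switching $q$ to an unbanned key preserves the probability and the set of united teams, and lowers the tier to $1$. This proves $(\ast)$ in all cases.
\end{proof}

\begin{lemma}\label{lem:family}
A family that passes the test in $Z$ is realisable in $Z$, by a game form all of whose supports contain $K(\emptyset)$.
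\end{lemma}

\begin{proof}
The agents play all the games $h_p$, $p\in P$, at once. Given a profile, let $J$ be the set of those $p$ for which $h_p$ yields $\fail$. Let $g$ assign to the profile the uniform distribution on
\begin{equation}\label{eq:support}
K(J)\ \cup\ \bigcup\{M(p,\beta)\mid h_p\text{ yields the bloc }\beta\}.
\end{equation}
This is a subset of $Z$ that contains $K(\emptyset)\ne\emptyset$.

Let $p\in P$. Every set $M(p',\beta)$ is disjoint from $B_p$, and so is $K(J)$ unless $p\in J$. Since the family passes the test, any resulting distribution $\mu$ satisfies
\[
\mu(B_p)\le\Pr(h_p\text{ yields }\fail),\qquad
\mu(G_p)\ge\Pr(h_p\text{ yields a bloc})/|Z|.
\]
Thus $g$ meets $p$, by Lemma~\ref{lem:gadget}(a).

Let $q\in Q$, and let $x$ be an $r_q$-move of $C_q$. Its marginal on each $h_p$ is again an $r_q$-move. Let the actors of $q$ reply adequately to each marginal, as in Lemma~\ref{lem:gadget}(b), and let $\mu$ be the resulting distribution of $g$. Write $e_p$ for the probability that $h_p$ yields $\fail$, and $e'_p$ for the probability that it yields a bloc not containing $q$. If $w_q=\lm$, then $e'_p\le Le_p$ with $L$ independent of $x$. If $w_q=\alm$, then $e_p=0$ implies $e'_p=0$.

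Let $I$ be the set of those $p$ for which $K(\{p\})$ intersects $G_q$. The set $K(\{p\})$ does not offend $q$, so for $p\in I$ it also intersects $B_q$. It is contained in $K(J)$ whenever $p\in J$. Therefore
\begin{equation}\label{eq:fail}
e_p\le|Z|\,\mu(B_q)\qquad\text{for all }p\in I .
\end{equation}
Neither $K(J)$ nor any $M(p,\beta)$ with $q\in\beta$ offends $q$. So if the set \eqref{eq:support} offends $q$, then some $h_p$ yields a bloc $\beta\not\ni q$ such that $M(p,\beta)$ intersects $G_q$, and this $p$ lies in $I$. A support that intersects $G_q$ either offends $q$ or intersects $B_q$. Consequently
\[
\mu(G_q)\le|Z|\,\mu(B_q)+\sum_{p\in I}e'_p .
\]
Together with \eqref{eq:fail}, this shows that the reply is adequate in either mode.
\end{proof}

To combine families, we let the agents vote for demands. Voting of this sort, together with modular sums like those in Case 4 above, is the device used for deterministic games in \cite{Pauly02,GvD06,GS09}. With randomised moves, a reply has to deal with all the possible votes at once.

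\begin{lemma}\label{lem:vote}
Let $\Phi$ be a finite set of demands containing $p_0$. If every family contained in $\Phi$ is realisable in $Z$, then so is $\Phi$.
\end{lemma}

\begin{proof}
For a profile of votes $e\in\Phi^N$, let $\Phi_e$ be the set of demands all of whose actors vote for them. This is a family; let $g_e$ realise it in $Z$. In the new game form, an action consists of a vote and of an action in each $g_e$. If the votes form the profile $e$, then $g_e$ is applied to the actions chosen for it.

The actors of a positive demand vote for it. They play witnessing moves, independently, in all those $g_e$ for which $\Phi_e$ contains the demand. This is a move of the required kind, and each reply leads to one of these forms.

The actors of a negative demand $q$ also vote for it. Let $x$ be an $r_q$-move of $C_q$. Each tuple of votes of $C_q$ with positive probability determines a different profile $e$, and $q\in\Phi_e$. Conditional on these votes, the actions of $C_q$ in $g_e$ form an $r_q$-move, because conditioning each agent on its own vote preserves independence. The actors of $q$ use an adequate reply to this move as their action in $g_e$. The resulting distribution is a convex combination of distributions satisfying \eqref{eq:adequate}, with $L$ the largest of the constants of the forms $g_e$. So the reply is adequate.
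\end{proof}

Lemmas~\ref{lem:necessary}, \ref{lem:family} and \ref{lem:vote} prove Theorem~\ref{thm:onestep}.

\begin{theorem}[Completeness]\label{thm:complete}
If the tableau is open, then $\theta$ is satisfiable in a model with state set $T$.
\end{theorem}

\begin{proof}
Fix a positional winning strategy of Builder on $T$, and let $Z_v$ be her offer at $v=(\Delta,z)$. Then $v\cdot\omega\in T$ for all $\omega\in Z_v$. By Theorem~\ref{thm:onestep}, some form $g_v$ realises $\Dem(\Delta)$ in $Z_v$. Let $\delta_v$ be its image under $\omega\mapsto v\cdot\omega$, and put $H(v)=\Delta$.

For $\chi\in\Ev$, consider the graph on $T$ that has, for each $\omega=(\Delta',c)\in Z_v$, an edge from $v$ to $v\cdot\omega$ marked $c(\chi)$. Since the strategy wins, a cycle that can be reached from an initial node and has an edge marked $<$ also has an edge marked $>$. We may assume that all states of the automaton are reachable from $z_0$. As fairness does not depend on finite prefixes, the automaton then recognises fairness from every state, and the same conclusion holds for all cycles.

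Let $\rho_\chi(v)$ be the greatest number of edges marked $<$ on a path from $v$ that has no edge marked $>$. This number is finite. It decreases along edges marked $<$ and does not increase along edges marked $=$. Hence, if the component $c$ of a step in $Z_v$ is replaced by the actual comparisons of ranks, membership in $[\chi]^<$, in $[\neg\chi]^<$ and in $[\neg\chi]^\le$ is preserved. By monotonicity, the demands are still met. We have obtained a ranked Hintikka structure for $\theta$, and Theorem~\ref{thm:hintikka} applies.
\end{proof}

\begin{corollary}\label{cor:main}
Satisfiability over finite models is \Exp-complete for the logic of Section~\ref{sec:prelim}, for \RATL, for qualitative \IRATL, and for qualitative \PATL\ under either kind of randomisation. Every satisfiable formula has a model with $2^{O(n\log n)}$ states.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:sound} and \ref{thm:complete} and the estimates of Section~\ref{sec:procedure}. All these logics contain $\coal{\emptyset}_\alm\nx$ and $\coal{\emptyset}_\alm\Box$, which are the \textbf{CTL} operators $AX$ and $AG$ on the graph of possible transitions. That fragment of \textbf{CTL} is \Exp-hard \cite{FL79,MMTV09} and has the finite model property \cite{EH85}.
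\end{proof}

\begin{example}
The distinction in Example~\ref{ex:one} is visible in the logic. With $D_1,D_2$ as there, put
\[
\chi_0=\coal{1}^\ind_\lm u_0\U(u_1\vee u_2),\quad
\chi_1=\coal{N\setminus D_1}^\ind_\lm(u_0\vee u_2)\U u_1,\quad
\chi_2=\coal{N\setminus D_2}^\ind_\lm u_0\U u_2 .
\]
Using $AX$ and $AG$, let $\theta$ say that $u_0$ holds now and that, at every reachable state, at most one $u_i$ holds, $u_2$ implies $AXu_0$, and $u_0$ implies $\chi_0\wedge\neg\chi_1\wedge\neg\chi_2$.

If $|D_1|\ge2$ or $|D_2|\geq2$, then $\theta$ has a model on $\{0,1,2,3\}$ in which $u_i$ holds at $i$ only. State $0$ carries a form realising the family of Example~\ref{ex:one}, state $2$ leads to $0$, and the other two states are absorbing.

Let $|D_1|=|D_2|=1$, and suppose that $\theta$ has a model, restricted to its reachable states. Let $\rho_i$ be the rank for $\chi_i$ from the proof of Theorem~\ref{thm:hintikka}. Choose a $u_0$-state $s$ with lexicographically least $(\rho_1,\rho_2,\rho_0)$. Let $p,q_1,q_2$ be the demands for $\chi_0,\chi_1,\chi_2$ at $s$, read over $S$. For the family they form with $p_0$, put $M=M(p,\{q_1,q_2\})\subseteq\ext{\chi_0}$.

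A $u_2$-state at which $\chi_1$ is false has a successor, necessarily a $u_0$-state, whose rank $\rho_1$ is no greater. So $M$ avoids $B_{q_1}$, and hence $G_{q_1}$. Thus $M$ consists of $u_0$-states and $u_2$-states with the same $\rho_1$ as $s$. It follows that $M$ avoids $B_{q_2}$, and hence $G_{q_2}$. Thus $M$ consists of $u_0$-states with the same $\rho_1$ and $\rho_2$ as $s$. Therefore $M$ avoids $G_p$, contrary to Lemma~\ref{lem:necessary}.

So merging agents who always occur together in a formula can destroy its satisfiability.
\end{example}

\section{Some variations of the method}
\label{sec:variations}

\subsection{An unspecified set of agents}

One may also ask whether a formula is satisfiable over \emph{some} set of agents that includes those it mentions. Even after the removal of $\pos$, every set of actors contains either all of the additional agents or none of them. The local test depends on the agents only through which sets of actors intersect, and through whether each has no, one, or several members. It is therefore enough to run the procedure with at most two additional agents.

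\subsection{Thresholds on the next step}

We now add formulae $\coal{C}^\ind_{\ge t}{\nx}\varphi$, where $t\in[0,1]$ is a rational written in binary. They give rise to \emph{threshold demands} $\pm(C,G,t)$, with $G=[\varphi]$. The positive one states that some $\ind$-move of $C$ gives $G$ probability at least $t$ against all replies, and the negative one denies this. Theorem~\ref{thm:hintikka} is unaffected. So is Lemma~\ref{lem:vote}, since the condition $\mu(G)<t$ is convex. What remains is to decide when a family is realisable in $Z$.

Let $\Phi$ be the part of the family that consists of demands of the earlier sorts. Let $\Pi$ be the polytope of distributions on $Z$ that satisfy the inequalities of all its positive threshold demands. For $Y\subseteq Z$, let $Y^\circ$ be the union of the supports of the members of $\Pi$ supported in $Y$. By convexity, $Y^\circ$ is empty or is itself such a support. Put
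\[
\Phi^+=\Phi\cup\{-(N,\sh,\lm,Z\setminus Y,Z\setminus Y^\circ)\mid Y\subseteq Z\}.
\]
The added demands have no actors. A form $g$ living in $Z$ meets them iff every $g(a)$ has the same support as some member of $\Pi$. Below, $K(\emptyset)$ refers to the family $\Phi^+$.

Let $R_0$, $R_1$ and $R_2$ be the sets of negative threshold demands with no, one, and several actors, respectively. Call $R_0\cup R_1$ and the sets $R_0\cup\{q\}$, for $q\in R_2$, the \emph{threshold blocs}. The next lemma rests on the advantage of replying last to a team that randomises independently; for two teams this advantage was quantified in \cite{SV17}.

\begin{lemma}\label{lem:selector}
For every $\varepsilon>0$ there is a game form over the threshold blocs in which, for each $q\in R_1\cup R_2$, every $\ind$-move of $C_q$ has a reply that yields a bloc containing $q$ with probability at least $1-\varepsilon$.
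\end{lemma}

\begin{proof}
Let $k=|R_2|$. If $k=0$, a constant form will do. Otherwise take an integer $h\ge k/\varepsilon$.

We need a finite set $\Lambda$ with $|\Lambda|\ge h$ and a function $f$, from partial maps $\lambda:R_2\rightharpoonup\Lambda$ to $R_2$, with the following property. For each $q\in R_2$ and each choice of $h$-element sets $H_{q'}\subseteq\Lambda$, $q'\ne q$, there is a $j\in\Lambda$ such that $f(\lambda)=q$ whenever $\lambda(q)=j$ and $\lambda(q')\in H_{q'}$ for all other $q'$ in the domain of $\lambda$. Choose the values of $f$ uniformly and independently. A given $j$ works with probability at least $\kappa=k^{-(h+1)^k}$, independently for different $j$. So the property fails with probability at most $k|\Lambda|^{hk}(1-\kappa)^{|\Lambda|}$, which is below $1$ for large $\Lambda$.

A label is now an element of $\Lambda$ together with one of $h^2(|R_1|+1)$ keys. The members of $R_2$ are the teams; the leader and the deputy of each choose labels, as before. The actor of each member of $R_1$ names $h$ labels for every team. The outcome is $R_0\cup R_1$ if no team is united, or if one of these actors has named the labels of all united teams. Otherwise it is $R_0\cup\{f(\lambda)\}$, where $\lambda$ lists the $\Lambda$-components of the united teams.

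Under an $\ind$-move, a team is united outside the $h$ most probable labels of its deputy with probability at most $1/h$. The actor of $q\in R_1$ names these labels and succeeds with probability at least $1-k/h$. A team $q$ takes sets $H_{q'}$ that contain the $\Lambda$-components of these labels, and unites on the corresponding $j$ with a uniformly random key. Its label is named with probability at most $1/h$, so it too succeeds with probability at least $1-k/h$. Some fixed key does at least as well.
\end{proof}

\begin{lemma}\label{lem:threshold}
The family is realisable in $Z$ iff $\Phi^+$ passes the test in $Z$ and, for every threshold bloc $\gamma$, some $\mu_\gamma\in\Pi$ supported in $K(\emptyset)$ satisfies $\mu_\gamma(G_q)<t_q$ for all $q\in\gamma$.
\end{lemma}

\begin{proof}
Suppose that the family is realised. Replace the actions of each actor of a positive threshold demand by a single action that plays its part of a witnessing move. All distributions of the new form lie in $\Pi$. The other demands are still met, because the witnessing moves are products. So $\Phi^+$ passes the test, by Lemma~\ref{lem:necessary}.

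Now fix actors of $\Phi$ as at the start of the proof of that lemma, with $p=p_0$. The form then lives in $K(\emptyset)$ and still meets the negative threshold demands. Every distribution resulting from it satisfies the inequalities of $R_0$. For $\gamma=R_0\cup\{q\}$, a reply witnessing $q$ against any joint action of $C_q$ provides $\mu_\gamma$. For $\gamma=R_0\cup R_1$, fix all agents other than the actors of $R_1$, and take a Nash equilibrium of the game in which the actor of $q$ minimises the probability of $G_q$.

Conversely, let $g_0$ realise $\Phi^+$ as in Lemma~\ref{lem:family}. Replace each of its distributions by a member of $\Pi$ with the same support. This changes all probabilities by bounded factors, so $\Phi$ is still met. Let $g_1$ be the form of Lemma~\ref{lem:selector}, with each outcome $\gamma$ replaced by $\mu_\gamma$. Let the agents act in both forms, and put $g=\varepsilon g_0+(1-\varepsilon)g_1$.

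All distributions of $g$ lie in $\Pi$, so $g$ meets the positive threshold demands. The supports of $g_0$ contain $K(\emptyset)$, so they are also the supports of $g$, and therefore $g$ meets $\Phi$. For a negative threshold demand $q$, every $\ind$-move has a reply that gives $G_q$ probability at most $\max_{\gamma\ni q}\mu_\gamma(G_q)+2\varepsilon$. This is below $t_q$ when $\varepsilon$ is small.
\end{proof}

\begin{theorem}
Satisfiability over finite models remains \Exp-complete when the operators $\coal{C}^\ind_{\ge t}\nx$ are added to the logic of Section~\ref{sec:prelim}.
\end{theorem}

\begin{proof}
Use the criterion of Lemma~\ref{lem:threshold} as the local test. The demands in $\Phi^+\setminus\Phi$ need not be listed. They belong to every bloc, and kernels are computed by alternating the usual removals with the operation $Y\mapsto Y^\circ$. Both this operation and the existence of $\mu_\gamma$ are linear programming problems of exponential size. The proofs of Theorems~\ref{thm:sound} and \ref{thm:complete} are unchanged.
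\end{proof}

\section{Concluding remarks}

Qualitative reasoning about randomising coalitions in finite games has the same complexity as reasoning in \ATL, even when all modes of winning and both kinds of randomisation are combined. The one-step theory is richer, but Theorem~\ref{thm:onestep} shows that it has only a few sources of constraints: the composition of moves, the minimax theorem and Nash's theorem.

Some questions are not settled here. Our bound on models concerns states only, and the game forms of Lemma~\ref{lem:vote} may have doubly exponentially many actions. We have not treated infinite models, where Theorem~\ref{thm:fix} fails, nor goals with nested temporal operators. Finally, the threshold construction needs the slack of the strict inequalities in negative demands, so it does not cover negated operators $\coal{C}^\ind_{>t}\nx$ with $0<t<1$.

\end{document}
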